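# Closed coadjoint orbits and Laplacians of holomorphic $L^p$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludwig and Müller conjectured that an exponential Lie group carries a sub-Laplacian of holomorphic $L^p$-type if and only if it has a closed coadjoint orbit satisfying Boidol's condition. We prove the "if" part and disprove the "only if" part. For existence, it suffices that the closure of the orbit avoid the origin. If the orbit is closed, almost every Laplacian is of holomorphic type. We also show that "almost every" cannot be replaced by "every", contrary to an expectation of Hebisch, Ludwig and Müller.

## 1. Introduction

Let $G=\exp\mathfrak g$ be an exponential solvable Lie group with left Haar measure, and let $\mathfrak n$ be the nilradical of $\mathfrak g$. A *sub-Laplacian* is an operator $L=-\sum X_j^2$, where the $X_j$ are right-invariant vector fields generating $\mathfrak g$. Its *symbol* is the quadratic form $Q(\xi)=\sum\xi(X_j)^2$ on $\mathfrak g^*$. We call $L$ a *Laplacian* if the $X_j$ span $\mathfrak g$. Laplacians are parametrized by the open cone of positive definite symbols.

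Let $\mathcal M_p(L)$ be the space of continuous functions $F$ on $[0,\infty)$ that vanish at infinity and for which $F(L)$ is bounded on $L^p(G)$. The operator $L$ is of *holomorphic $L^p$-type* if all $F\in\mathcal M_p(L)$ extend holomorphically to a fixed complex neighbourhood of some point of the $L^2$-spectrum $[0,\infty)$. We call $\lambda>0$ a *holomorphy point* of $L$ if $\lambda$ has such a neighbourhood for every $p\in[1,\infty)\setminus\{2\}$.

For $\ell\in\mathfrak g^*$, let $\Omega(\ell)$ be its coadjoint orbit and $\mathfrak g(\ell)$ its stabilizer. Put $\mathfrak m=\mathfrak g(\ell)+[\mathfrak g,\mathfrak g]$, and let $\mathfrak m^\infty$ be the smallest ideal of $\mathfrak m$ with nilpotent quotient. *Boidol's condition* on $\ell$, or on its orbit, is
$$\ell|_{\mathfrak m^\infty}\ne0.\tag{B}$$
Poguntke [P2] proved that $L^1(G)$ is symmetric, meaning that its self-adjoint elements have real spectrum, if and only if no orbit satisfies (B).

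### Previous results

Following Christ–Müller [CM] and Ludwig–Müller [LM], Hebisch, Ludwig and Müller [HLM] proved:

> If an orbit $\Omega$ satisfies (B) and its restriction $\Omega|_{\mathfrak n}$ is closed, then every sub-Laplacian on $G$ is of holomorphic $L^p$-type for $p\neq2$.

Ludwig, Müller and Souaifi [LMS] extended this to semidirect products with compact groups. To my knowledge these are the best previous results.

Both papers observe that it suffices for $\Omega=\Omega(\ell)$ to be closed and to have an *escape property*: for each real character $\nu$ not vanishing on $\mathfrak g(\ell)$, some sequence $\Omega+\tau_n\nu$ tends to infinity in the orbit space. Both ask whether closedness implies the escape property. The authors of [HLM] expected closedness of $\Omega$ to suffice in their theorem. They also record the following conjecture from [LM].

**Conjecture.** $G$ carries a sub-Laplacian of holomorphic $L^p$-type if and only if some closed orbit satisfies (B).

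### New results

**Theorem A.** *Suppose that an orbit $\Omega$ satisfies (B) and $0\notin\overline\Omega$. Then $G$ has a Laplacian for which all sufficiently large $\lambda$, outside a discrete set, are holomorphy points.*

A closed orbit satisfying (B) does not contain $0$, so this proves the "if" part of the conjecture.

**Theorem B.** *Let $\Omega$ satisfy (B).*

1. *If $\Omega$ is closed, then every Laplacian outside a closed set of Lebesgue measure zero is of holomorphic $L^p$-type for all $p\in[1,\infty)\setminus\{2\}$.*
2. *If $\Omega|_{\mathfrak n}$ is closed, then for every sub-Laplacian, all $\lambda>0$ outside a discrete subset of $(0,\infty)$ are holomorphy points.*

Part 1 needs neither the closed restriction nor the escape property. Part 2 strengthens the conclusion of [HLM] under its original hypothesis. The exceptional set in part 1 cannot be removed.

**Theorem C.** *There is an $18$-dimensional exponential group with a closed orbit satisfying (B), and a Laplacian $L$ on it, such that $L$ has real $L^p$-spectrum and is not of holomorphic $L^p$-type for any $p\in[1,\infty)$. This orbit does not have the escape property.*

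**Corollary D.** *For an exponential group $G$, the following are equivalent.*

1. *$L^1(G)$ is not symmetric.*
2. *$G\times\mathbb R$ has a Laplacian of holomorphic $L^p$-type for all $p\neq2$.*
3. *$G\times\mathbb R$ has a sub-Laplacian of holomorphic $L^p$-type for some $p$.*

*The "only if" part of the conjecture fails for the six-dimensional group $AN\times\mathbb R$, where $AN$ is the Iwasawa subgroup of $SL_3(\mathbb R)$.*

I do not know whether the factor $\mathbb R$ can be dropped from this equivalence.

## 2. Preliminaries

We use the orbit method as in [Be, LL]. Coadjoint orbits are locally closed. Each $\ell$ has a *Pukanszky polarization* $\mathfrak p$, that is, a polarization with $\ell+\mathfrak p^\perp\subset\Omega(\ell)$. Vergne polarizations have this property. With $P=\exp\mathfrak p$, the irreducible representation $\pi_\ell=\operatorname{Ind}_P^Ge^{i\ell}$ acts by left translation on functions satisfying
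$$f(xp)=e^{-i\ell(\log p)}\delta_2(p)f(x),\qquad \delta_2=(\Delta_P/\Delta_G)^{1/2}.\tag{2.1}$$
The group $G$ is of type I, and $\Omega(\ell)\mapsto\pi_\ell$ is a homeomorphism from $\mathfrak g^*/G$ onto $\widehat G$.

A *real character* is an element $\nu\in[\mathfrak g,\mathfrak g]^\perp$. We write $\nu(g)=\nu(\log g)$. Then $\Omega(\ell+\nu)=\Omega(\ell)+\nu$ and $\pi_{\ell+\nu}\simeq e^{i\nu}\pi_\ell$.

Let $|g|$ be the distance from $g$ to $e$ in a right-invariant Riemannian metric. The heat kernel $h_t=h_t^*$ of $L$ is a probability density. By the Gaussian estimates of [VSC], $e^{C|g|}Dh_t\in L^1(G)$ for every $C$ and every right-invariant differential operator $D$.

For a unitary representation $\pi$, the self-adjoint operator $\pi(L)$ satisfies $e^{-t\pi(L)}=\pi(h_t)$. The smooth vectors form a core, and on them $\langle\pi(L)f,f\rangle=\sum\|d\pi(X_j)f\|^2$. We write
$$E_1(\ell)\le E_2(\ell)\le\cdots$$
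for the min–max values of $\pi_\ell(L)$, and $E_{\rm ess}(\ell)$ for the infimum of its essential spectrum. By convention $\inf\emptyset=\infty$.

We shall use the following observation twice:
$$\text{if $h_1$ has real spectrum in $L^1(G)$, then $L$ is not of holomorphic $L^p$-type for any $p$.}\tag{2.2}$$
Indeed, for $0<|\operatorname{Im}w|<\pi$, the function $e^{-\lambda}/(e^{-\lambda}-e^{-w})$ is then a multiplier with integrable kernel, and it has a pole at $w$.

For $T\in\mathfrak g$, let $\mathfrak g=\mathfrak g^0_T\oplus\mathfrak g^1_T$ be the Fitting decomposition, with $\operatorname{ad}T$ nilpotent on the first summand and invertible on the second. Call $T$ *hyperbolic for $\ell$* if $T\in\mathfrak g(\ell)$ and $\operatorname{ad}T$ is not nilpotent on $\mathfrak g/\mathfrak g(\ell)$. The next lemma is a convenient form of (B); compare [HLM, §5].

**Lemma 1.** *An element $T\in\mathfrak g(\ell)$ is hyperbolic if and only if $\ell([\mathfrak g^1_T,\mathfrak g^1_T])\neq0$. Condition (B) holds if and only if a hyperbolic element exists.*

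*Proof.* The element $T$ is hyperbolic exactly when $\mathfrak g_T^1\not\subset\mathfrak g(\ell)$. Now $\ell$ vanishes on $\mathfrak g_T^1=[T,\mathfrak g^1_T]$, and $[\mathfrak g_T^0,\mathfrak g_T^1]\subset\mathfrak g_T^1$. This gives the first assertion. Since $\mathfrak g_T^1\subset\mathfrak m^\infty$, the existence of a hyperbolic element implies (B).

Conversely, the roots of $\mathfrak m$ vanish on $[\mathfrak g,\mathfrak g]$, so we can choose $T\in\mathfrak g(\ell)$ on which no nonzero root of $\mathfrak m$ vanishes. Then $\mathfrak m=\mathfrak c\oplus\mathfrak g_T^1$, where $\mathfrak c=\mathfrak m\cap\mathfrak g_T^0$ is a Cartan subalgebra. The subalgebra generated by $\mathfrak g_T^1$ is an ideal of $\mathfrak m$ with nilpotent quotient, so it contains $\mathfrak m^\infty$. If $T$ is not hyperbolic, this ideal lies in the subalgebra $\mathfrak g(\ell)\cap\ker\ell$, and (B) fails. ∎

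## 3. A spectral criterion

For $F\in\mathcal M_p(L)$, the operator $F(L)$ is a norm limit on $L^2$ of polynomials in $e^{-L}$ without constant term. Hence it belongs to $C^*(G)$ and equals its own transpose. By duality and interpolation,
$$\|F(L)\|_{q\to q}\le\|F(L)\|_{p\to p}\qquad\text{for $q$ between $p$ and $p'$}.$$
To find holomorphy points, it therefore suffices to consider $1<p<2$.

The following lemma is a version of the transference argument of [HLM].

**Lemma 2.** *Let $T$ be hyperbolic for $\ell$. There is a real character $\nu$, independent of $L$, with $\nu(T)\ne0$ and the following property. Let $s>0$ and put $\pi^z=e^{iz\nu}\pi_{s\ell}$. For all $u$ in a dense subspace, all $1<p<2$ and all $F\in\mathcal M_p(L)$, the function*
$$\Phi_F(\tau)=\langle F(\pi^\tau(L))u,u\rangle,\qquad\tau\in\mathbb R,$$
*extends holomorphically to the strip $|\operatorname{Im}z|<\frac1p-\frac12$, where $|\Phi_F|\le C_u\|F(L)\|_{p\to p}$.*

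*Proof.* Take a Pukanszky polarization $\mathfrak p$ at $\ell$ and a composition series $[\mathfrak g,\mathfrak g]=\mathfrak g_0\supset\dots\supset\mathfrak g_k=0$ of $\mathfrak g$-modules. The $T$-modules $\mathfrak g/\mathfrak p$ and $\mathfrak p/\mathfrak g(\ell)$ are dual, so $T$ is not nilpotent on $\mathfrak g/\mathfrak p$. It is therefore not nilpotent on some $(\mathfrak p+\mathfrak g_j)/(\mathfrak p+\mathfrak g_{j+1})$.

This space is a quotient of $\mathfrak g_j/\mathfrak g_{j+1}$, on which $T$ has one real eigenvalue or a conjugate pair of eigenvalues. Since $G$ is exponential, nonzero eigenvalues are not purely imaginary. So the trace of $T$ on the quotient is nonzero. Consequently $\operatorname{tr}\operatorname{ad}_{\mathfrak g/\mathfrak q}T\ne0$ for one of the subalgebras $\mathfrak q=\mathfrak p+\mathfrak g_j$ and $\mathfrak q=\mathfrak p+\mathfrak g_{j+1}$. The functional $\operatorname{tr}\operatorname{ad}_{\mathfrak g/\mathfrak q}$ vanishes on $\mathfrak q\cap[\mathfrak g,\mathfrak g]$, so it extends to a real character $\nu$ of $\mathfrak g$.

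Put $H=\exp\mathfrak q$. Then $G/H$ has a measure $m$ with $m(gE)=e^{\nu(g)}m(E)$. By induction in stages, $\pi_{s\ell}$ is induced from a unitary representation $\rho$ of $H$ on a Hilbert space $\mathcal K$. Thus $\pi^z$ acts on functions satisfying $f(xh)=\rho(h)^{-1}f(x)$ by
$$\pi^z(g)f(x)=e^{(iz-1/2)\nu(g)}f(g^{-1}x).$$
This action is isometric on $\mathcal B_q=L^q(G/H,m;\mathcal K)$ when $1/q=1/2+\operatorname{Im}z$.

For this $q$ and $K\in C_c(G)$, writing $\Lambda(K)$ for left convolution by $K$, we have
$$\|\pi^z(K)\|_{\mathcal B_q\to\mathcal B_q}\le\|\Lambda(K)\|_{q\to q}.\tag{3.1}$$
Here is the usual argument [CW]. By Fubini and the Marcinkiewicz–Zygmund theorem, $\Lambda(K)$ has the same norm on $L^q(G;\mathcal B_q)$ as on $L^q(G)$. Apply it to $x\mapsto1_V(x)\pi^z(x^{-1})f$, where $V=(\operatorname{supp}K)^{-1}U$ and $U$ is compact. On $U$ the result is $\pi^z(x^{-1})\pi^z(K)f$. By amenability, the ratio of the measures of $V$ and $U$ can be made arbitrarily close to $1$. This gives (3.1).

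By [HLM, Proposition 4.5] there are $K_n\in C_c(G)$ such that $\Lambda(K_n)\to F(L)$ in $C^*(G)$ and $\|\Lambda(K_n)\|_{q\to q}\le\|F(L)\|_{q\to q}$. These kernels are obtained by mollifying and multiplying by Følner cutoffs. They do not depend on the exponent, so the bound holds for all $q\in[p,p']$.

Let $u$ be bounded and compactly supported modulo $H$. By (3.1) and Hölder's inequality, the entire functions $\langle\pi^z(K_n)u,u\rangle$ are bounded on the strip by $C_u\|F(L)\|_{p\to p}$. On $\mathbb R$ they converge to $\Phi_F$. Vitali's theorem completes the proof. ∎

The next criterion does not require the orbit to be closed.

**Proposition 3.** *Let $\ell,\nu,s$ be as in Lemma 2, and let $I$ be a compact interval. Suppose that for some $j$,*
$$E(\tau):=E_j(s\ell+\tau\nu)<E_{\rm ess}(s\ell+\tau\nu)\qquad(\tau\in I).$$
*Then all but finitely many points of the interval $E(I)$ are holomorphy points of $L$.*

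*Proof.* The family $A(z)=\pi_{s\ell}(e^{iz\nu}h_1)$ is entire, and $0\le A(\tau)\le1$ for real $\tau$. The continuous function $a(\tau)=e^{-E(\tau)}$ is an isolated eigenvalue of $A(\tau)$ of finite multiplicity. By Rellich's theorem [K], the nearby spectrum is given locally by finitely many real-analytic functions of $\tau$.

Hence, outside a finite subset of $I$, both $a$ and its spectral projection $\Pi(\tau)$ are analytic, and $a(\tau)$ is locally uniformly separated from the rest of the spectrum. After enlarging the finite set, $a$ is either constant or has nonvanishing derivative on each complementary interval. It suffices to show that $E(\tau_0)$ is a holomorphy point whenever $\tau_0$ is interior to an interval of the second kind.

Fix $p\in(1,2)$, and choose $u$ as in Lemma 2 with $\Pi(\tau_0)u\ne0$. Choose a small closed disc $D$ about $\tau_0$, inside the strip, such that:

- $a$, $E$ and $b(\tau)=\langle\Pi(\tau)u,u\rangle$ extend holomorphically to $D$;
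- $E$ is injective and $b$ has no zero on $D$;
- the spectral gap around $a(\tau)$ is at least $\gamma\in(0,1)$ for $\tau\in D\cap\mathbb R$.

For $F\in\mathcal M_p(L)$, put $F_k(\lambda)=e^{-k\lambda}F(\lambda)$ and define
$$\bigl(1-(x-a(z))^2\bigr)^n=\sum_kc_{n,k}(z)x^k,\qquad g_n(z)=\sum_kc_{n,k}(z)\Phi_{F_k}(z).$$
The heat semigroup is contractive on $L^p$. Lemma 2 therefore gives $|g_n|\le C_FM^n$ on $D$, with $M\ge1$ independent of $F$. For real $\tau\in D$,
$$g_n(\tau)=\bigl\langle\bigl(1-(A(\tau)-a(\tau))^2\bigr)^nF(\pi^\tau(L))u,u\bigr\rangle .$$
With $\theta=1-\gamma^2$, the spectral theorem gives
$$|g_n(\tau)-F(E(\tau))b(\tau)|\le C_F\theta^n.$$

Apply the two-constants theorem in each half-disc. If $w(z)$ is the harmonic measure of the real diameter, then
$$|g_{n+1}(z)-g_n(z)|\le C_F'\bigl(\theta^{w(z)}M^{1-w(z)}\bigr)^n.$$
Since $w(z)\to1$ as $z\to\tau_0$, the $g_n$ converge uniformly on a smaller disc $D'$ that does not depend on $F$. Thus $F\circ E$ extends holomorphically to $D'$, and $F$ extends to $E(D')$. ∎

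## 4. Proofs of Theorems A and B and Corollary D

Write $\partial\Omega=\overline\Omega\setminus\Omega$, a closed set. The first inequality below uses an observation familiar from the theory of moment sets; compare [AL].

**Lemma 4.** *For every sub-Laplacian and every $\ell$, with $\Omega=\Omega(\ell)$,*
$$E_1(\ell)\ge\inf_\Omega Q,\qquad E_{\rm ess}(\ell)\ge\inf_{\partial\Omega}Q,\qquad\limsup_{s\to\infty}s^{-2}E_1(s\ell)\le Q(\ell).$$

*Proof.* A smooth vector $f$ of $\pi_\ell$ is a smooth function on $G$. Where $f(x)\ne0$, define $\xi_x\in\mathfrak g^*$ by
$$\xi_x(X)=\operatorname{Im}\frac{(d\pi_\ell(X)f)(x)}{f(x)}.$$
By (2.1), $\xi_x(\operatorname{Ad}(x)Y)=\ell(Y)$ for $Y\in\mathfrak p$. Hence $\xi_x\in\operatorname{Ad}^*(x)(\ell+\mathfrak p^\perp)\subset\Omega$, and
$$\sum_j|(d\pi_\ell(X_j)f)(x)|^2\ge Q(\xi_x)|f(x)|^2\ge\bigl(\inf_\Omega Q\bigr)|f(x)|^2.$$
Integration gives the first inequality.

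Since $G$ is of type I, $\pi_\ell(C^*(G))$ contains the compact operators. An irreducible representation of its quotient by the compact operators has kernel in $C^*(G)$ strictly larger than that of $\pi_\ell$. By the Kirillov homeomorphism, it is $\pi_\xi$ for some $\xi\in\partial\Omega$. The essential norm of $\pi_\ell(h_1)$ is therefore at most $\exp(-\inf_{\partial\Omega}E_1)$. The second inequality now follows from the first.

For the third, take a smooth real function $\vartheta$ on $G$ with $\vartheta(xp)=\vartheta(x)+\ell(\log p)$ and $d\vartheta(e)=\ell$. Put $\eta_x(X)=\frac d{dt}\big|_0\vartheta(\exp(tX)x)$. Then $\eta_x$ depends continuously on $xP$, and $\eta_e=\ell$. Let $f_0$ be a smooth unit vector of $\operatorname{Ind}_P^G1$ with compact support modulo $P$. The function $f_s=e^{-is\vartheta}f_0$ is a smooth unit vector of $\pi_{s\ell}$, and
$$s^{-2}\sum_j\|d\pi_{s\ell}(X_j)f_s\|^2\longrightarrow\int_{G/P}Q(\eta_x)|f_0(x)|^2.$$
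Now shrink the support of $f_0$ to $eP$. ∎

In particular, $\pi_\ell(L)$ has compact resolvent when $\Omega(\ell)$ is closed.

**Proposition 5.** *Let $L$ be a sub-Laplacian, let $\Omega=\Omega(\ell)$, and suppose that*
$$Q(\ell)=\min_\Omega Q<\inf_{\partial\Omega}Q.$$
*If $T=\sum_j\ell(X_j)X_j$ is hyperbolic for $\ell$, then all sufficiently large $\lambda$, outside a discrete set, are holomorphy points of $L$.*

*Proof.* Take $\nu$ from Lemma 2. The derivative of $Q(\ell+\tau\nu)$ at $\tau=0$ is $2\nu(T)\ne0$. So we can choose a small $\tau_1$ and a number $q_1$ with
$$Q(\ell+\tau_1\nu)<q_1<Q(\ell),\qquad\sqrt{Q(\ell)}+2|\tau_1|\sqrt{Q(\nu)}<\inf_{\partial\Omega}\sqrt Q.$$
Twisting by $e^{i\tau\nu}$ adds $i\tau\nu(X_j)$ to $d\pi(X_j)$. By Lemma 4 and the triangle inequality, uniformly for $|\tau|\le s|\tau_1|$ as $s\to\infty$,
$$\sqrt{E_1(s\ell+\tau\nu)}\le s\bigl(\sqrt{Q(\ell)}+|\tau_1|\sqrt{Q(\nu)}+o(1)\bigr),$$
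$$\sqrt{E_{\rm ess}(s\ell+\tau\nu)}\ge s\bigl(\inf_{\partial\Omega}\sqrt Q-|\tau_1|\sqrt{Q(\nu)}\bigr).$$
For large $s$, Proposition 3 therefore applies on this interval. Moreover, Lemma 4 gives
$$E_1(s\ell+s\tau_1\nu)\le s^2q_1<s^2Q(\ell)\le E_1(s\ell).\tag{4.1}$$
Thus all but finitely many points of $[s^2q_1,s^2Q(\ell)]$ are holomorphy points. A locally finite family of these intervals covers a half-line. ∎

**Proof of Theorem A.** Take $\ell\in\Omega$ and a hyperbolic element $T$. Then $T\notin[\mathfrak g,\mathfrak g]$. Adding a small real character to $\ell$ preserves the hypotheses and the hyperbolicity of $T$. After doing so and rescaling $T$, we may assume $\ell(T)=1$.

Write $\xi=\xi(T)\ell+\xi'$ with $\xi'\in T^\perp$, fix a Euclidean norm on $\mathfrak g^*$, and set
$$Q_M(\xi)=\xi(T)^2+M|\xi'|^2.$$
This is the symbol of a Laplacian with $Q_M(\ell)=1$ and $\sum\ell(X_j)X_j=T$. We verify the remaining hypothesis of Proposition 5 for large $M$.

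If $c\ell\in\overline\Omega$, then $c\overline\Omega\subset\overline\Omega$. For $|c|<1$, iteration would give $0\in\overline\Omega$. For $c=-1$, the orbits $\Omega$ and $-\Omega$ are both open and dense in $\overline\Omega$, so they coincide. Hence $\overline\Omega$ meets the segment $[-\ell,\ell]$ only in $\Omega\cap\{\pm\ell\}$.

The tangent space to $\Omega$ at $\ell$ is $\mathfrak g(\ell)^\perp\subset T^\perp$. Therefore $|\xi(T)-1|\le C|\xi'|^2$ for $\xi\in\Omega$ near $\ell$, and so $Q_M(\xi)\ge1$ there when $M\ge2C$. If $-\ell\in\Omega$, the same bound on $Q_M$ holds near $-\ell$ by symmetry. Let $U$ be the union of these neighbourhoods, chosen open in $\mathfrak g^*$, independent of $M$, and disjoint from $\partial\Omega$.

The ellipsoids $\{Q_M\le1\}$ decrease to $[-\ell,\ell]$. By compactness they miss $\overline\Omega\setminus U$ for large $M$. Then $\min_\Omega Q_M=1<\inf_{\partial\Omega}Q_M$, and Proposition 5 applies. ∎

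**Proof of Theorem B(1).** The preceding proof and (4.1) give a positive definite symbol $Q_0$ and functionals $\ell_0=s\ell$, $\ell_1=s\ell+s\tau_1\nu$ such that $E_1(\ell_0)\ne E_1(\ell_1)$ for $Q_0$. All the orbits $\Omega(s\ell+\tau\nu)$ are closed. Define
$$\mathcal E=\{Q>0:\ E_j(\ell_0)=E_j(\ell_1)\text{ for all }j\}.$$
If $Q\notin\mathcal E$, Proposition 3 provides holomorphy points. By min–max, each $E_j$ is continuous in $Q$, so $\mathcal E$ is closed in the cone.

Consider a line $Q_t=Q_0+tQ'$, on the open interval of $t$ where it is positive definite. In each $\pi_{\ell_i}$, the corresponding quadratic forms are affine in $t$ and have the space of $C^1$-vectors as common domain. They define a self-adjoint holomorphic family of Kato's type (B) with compact resolvent. Its eigenvalues are given by countably many functions, analytic on the whole interval [K, VII, Theorem 3.9 and Remark 4.22].

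Suppose $Q_t\in\mathcal E$ for uncountably many $t$. Then each eigenvalue function of either family agrees on an uncountable set, and hence everywhere, with an eigenvalue function of the other. The spectra would then agree at $t=0$, a contradiction. So $\mathcal E$ meets every line through $Q_0$ in a countable set. Integration in polar coordinates shows that it has measure zero. ∎

**Proof of Theorem B(2).** Take $\ell\in\Omega$ and $\nu$ from Lemma 2. By [HLM, Theorem 2.2], for each $s>0$ the orbit $s\Omega$ is closed and $\|\pi_{s\ell+\tau\nu}(h_1)\|\to0$ as $\tau\to\infty$. That is, $E_1(s\ell+\tau\nu)\to\infty$.

On the other hand, $\pi_{s\ell}$ tends to the trivial representation as $s\to0$. Since $\pi\mapsto\|\pi(h_1)\|$ is lower semicontinuous, $E_1(s\ell)\to0$. Every compact subinterval of $(0,\infty)$ is therefore contained in an interval $E(I)$ to which Proposition 3 applies. ∎

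**Proof of Corollary D.** By Lemma 1, $(\ell,c)\in\mathfrak g^*\times\mathbb R$ satisfies (B) exactly when $\ell$ does. The closure of the orbit of $(\ell,1)$ avoids $0$. So Poguntke's criterion and Theorem A give (1)⇒(2). Clearly (2)⇒(3). If $L^1(G)$ is symmetric, then so is $L^1(G\times\mathbb R)$ by the same criterion, and (2.2) excludes (3).

The Lie algebra of $AN\times\mathbb R$ has a basis $R,T,X,Y,Z,W$ with nonzero brackets
$$[T,X]=-X,\quad[T,Y]=Y,\quad[X,Y]=Z,\quad[R,X]=X,\quad[R,Y]=Y,\quad[R,Z]=2Z.$$
The element $T$ is hyperbolic for $Z^*$, so $L^1(AN)$ is not symmetric and (2) holds. By Lemma 1, condition (B) forces $\ell(Z)\ne0$. But $\operatorname{Ad}^*(\exp sR)\ell$ converges, as $s\to\infty$, to a functional vanishing on $Z$, and this limit lies outside the orbit. So no orbit satisfying (B) is closed. ∎

**An explicit counterexample.** On this group take
$$L=-\bigl(R^2+T^2+W^2+4X^2+4Y^2+4(Z-W)^2\bigr),\qquad\ell=T^*+Z^*+W^*.$$
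In dual coordinates, $\Omega=\{w=1,\ z>0,\ t=1+xy/z\}$ and $Q(\ell)=2$. On $\Omega$ we have $t^2\ge1-2(x^2+y^2)$ if $z\ge\frac12$, and $4(z-w)^2\ge1$ if $z\le\frac12$. Thus $Q\ge2$ on $\Omega$. Also $Q\ge5$ on $\partial\Omega\subset\{z=0,\ w=1\}$. Since $T+W$ is hyperbolic, Proposition 5 applies to $L$.

## 5. Proof of Theorem C

We construct a closed orbit whose translates by characters give isospectral operators. The isospectrality comes from an action of $SL_2(\mathbb R)$ that does not normalize $G$. The construction is in the spirit of the almost inner deformations of Gordon and Wilson [GW].

### 5.1. The group and the Laplacian

For $a,b\in\mathbb R^2$, put $b\wedge a=b_1a_2-b_2a_1$ and $b^\perp=(-b_2,b_1)$. Then $b\wedge b^\perp=|b|^2$.

Let $\mathfrak h=\mathbb R^2\times\mathbb R^2\times\mathbb R$. For $x=(a,b,c)$ and $x'=(a',b',c')$, set
$$[x,x']_{\mathfrak h}=(0,0,\langle b,a'\rangle-\langle b',a\rangle),$$
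$$\omega(x,x')=b\wedge a'-b'\wedge a+b\wedge b',\qquad\nu(x)=b_1.$$
The Heisenberg algebra $\mathfrak h$ acts on $\mathcal W=\mathbb R\times\mathbb R^2\times\mathbb R$ by
$$(a,b,c)(\alpha,m,\gamma)=(0,\ \alpha a,\ \langle b,m\rangle+\alpha c).$$
The algebra $\mathfrak{sl}_2\oplus\mathfrak h$ acts on $V=\operatorname{Hom}(\mathbb R^2,\mathcal W)$ by $(y+x)\cdot v=xv-vy$. Let $\mathfrak u=V^*$ be the dual module, and put
$$\mathfrak s=\mathfrak h\oplus\operatorname{span}(X,Y,Z)\oplus\mathfrak u,\qquad\tilde{\mathfrak g}=\mathfrak{sl}_2\oplus\mathfrak s.$$
The nonzero brackets of $\tilde{\mathfrak g}$ are those of $\mathfrak{sl}_2$, the action of $\mathfrak{sl}_2\oplus\mathfrak h$ on $\mathfrak u$, and
$$[x,x']=[x,x']_{\mathfrak h}+\omega(x,x')Z,\quad[x,X]=\nu(x)X,\quad[x,Y]=-\nu(x)Y,\quad[X,Y]=Z.$$
This is a Lie algebra: it is the central extension of a semidirect product by the cocycle $\omega+X^*\wedge Y^*$.

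Let $\mathfrak b\subset\mathfrak{sl}_2$ be the upper triangular subalgebra, and put $\mathfrak g=\mathfrak b\oplus\mathfrak s$. Its dimension is $2+5+3+8=18$. Let $r(y)$ be the upper left entry of $y\in\mathfrak b$. Extend $r$ and $\nu$ by zero to real characters of $\mathfrak g$.

The nonzero roots of $\mathfrak g$ are $2r,\pm r,\pm\nu$. So the simply connected group $G=B\ltimes S$ is completely solvable, hence exponential, and $\mathfrak n=\ker r\cap\ker\nu$. It is a subgroup of $SL_2(\mathbb R)\ltimes S$.

Identify $B$ with the hyperbolic plane $\mathbb H=SO(2)\backslash SL_2(\mathbb R)$. This gives a right-invariant metric on $B$, and hence an inner product on $\mathfrak b$. Give $\mathfrak s$ an $SO(2)$-invariant inner product. For orthonormal bases $(Y_i)$ of $\mathfrak b$ and $(U_k)$ of $\mathfrak s$, define
$$L=-Y_1^2-Y_2^2-\sum_kU_k^2.$$

**Lemma 6.** *Let $\rho$ be a unitary representation of $S$, let $g\in SL_2(\mathbb R)$, and put $\rho^g(s)=\rho(g^{-1}sg)$. Then $(\operatorname{Ind}_S^G\rho)(L)$ and $(\operatorname{Ind}_S^G\rho^g)(L)$ are unitarily equivalent.*

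*Proof.* Realize $\operatorname{Ind}_S^G\rho$ on $L^2(B;\mathcal H_\rho)$. Left Haar measure on $B$ is $e^\chi\,d\mathrm{vol}$ for a real character $\chi$ of $\mathfrak b$. Multiply functions by $e^{\chi/2}$ and integrate by parts. The closed quadratic form of $L$ becomes
$$\int_{\mathbb H}\Bigl(\|\nabla f\|^2-c_0\|f\|^2+\sum_k\|d\rho(\operatorname{Ad}(x^{-1})U_k)f(x)\|^2\Bigr)d\mathrm{vol}(x),$$
where $c_0=\frac14\sum\chi(Y_i)^2$. Its domain consists of those $f\in H^1(\mathbb H;\mathcal H_\rho)$ for which the last term is integrable.

The form $\sum_k\|d\rho(\operatorname{Ad}(x^{-1})U_k)\,\cdot\,\|^2$ is defined for all $x\in SL_2(\mathbb R)$ and depends only on the coset $SO(2)x$. Replacing $\rho$ by $\rho^g$ replaces $x$ by $xg$ in this form. Right translation by $g$ is an isometry of $\mathbb H$, and it gives the required equivalence. ∎

### 5.2. The orbits satisfying (B)

For $\ell\in\mathfrak g^*$, put $\zeta=\ell(Z)$ and $v=\ell|_{\mathfrak u}\in V$.

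**Lemma 7.** *Condition (B) holds if and only if $\zeta\ne0$ and $\nu|_{\mathfrak g(\ell)}\ne0$.*

*Proof.* The ideals $\mathfrak i_1=[\mathfrak b,\mathfrak b]+\mathfrak u$ and $\mathfrak i_2=\operatorname{span}(X,Y,Z)$ commute, and $\mathfrak g/(\mathfrak i_1\oplus\mathfrak i_2)$ is nilpotent. For $T\in\mathfrak g(\ell)$, we therefore have
$$\mathfrak g_T^1=(\mathfrak g_T^1\cap\mathfrak i_1)\oplus(\mathfrak g_T^1\cap\mathfrak i_2).$$
If $r(T)=0$, the first summand is zero. If $r(T)\ne0$, then $T$ acts invertibly on $V$ and annihilates $v$. Hence $v=0$, and $\ell$ vanishes on $[\mathfrak i_1,\mathfrak i_1]\subset\mathfrak u$.

The second summand is zero if $\nu(T)=0$. Otherwise it is a complement to $\mathbb RZ$ in $\mathfrak i_2$, and its brackets span $\mathbb RZ$. Now apply Lemma 1. ∎

**Proposition 8.** *There exist functionals $\ell$ satisfying (B). Every such $\ell$ has the following properties.*

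1. *$v\ne0$.*
2. *$\Omega(\ell)$ is closed.*
3. *$\pi_{\ell+\sigma}(L)$ is unitarily equivalent to $\pi_\ell(L)$ for every $\sigma\in\mathfrak n^\perp$.*

*Proof.* Consider any $\ell$ with $\zeta\ne0$. Conjugating by elements of $\exp\operatorname{span}(X,Y,Z)$, we may assume $\ell(X)=\ell(Y)=0$. For the form $\beta=\ell([\cdot,\cdot])$, the plane $\operatorname{span}(X,Y)$ is then nondegenerate and orthogonal to the other summands. Also $\beta(\mathfrak b,\mathfrak h)=0$. On $\mathfrak h$, with $\kappa=\ell(0,0,1)$,
$$\beta(x,x')=\kappa(\langle b,a'\rangle-\langle b',a\rangle)+\zeta\,\omega(x,x').$$

Let $\mathfrak k=\mathfrak b\oplus\mathfrak h$, and let $\mathfrak k_v$ be the stabilizer of $v$ in $\mathfrak k$. As $u$ runs over $\mathfrak u$, the functionals $\beta(u,\cdot)|_{\mathfrak k}$ fill the annihilator of $\mathfrak k_v$. It follows that the projection of $\mathfrak g(\ell)$ to $\mathfrak k$ is the radical $\mathfrak r$ of $\beta|_{\mathfrak k_v}$, and that
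$$\dim\Omega(\ell)=2+2(7-\dim\mathfrak k_v)+\operatorname{rank}\beta|_{\mathfrak k_v}.\tag{5.1}$$
By Lemma 7, (B) holds exactly when $\nu|_{\mathfrak r}\ne0$.

Let $\Pi\subset\mathcal W$ be the range of $v$. If $y+x\in\mathfrak k_v$, then $x\Pi\subset\Pi$. There are three cases.

*Case 1: $\Pi\subset\{\alpha=0\}$.* This includes $v=0$. Every $(a',0,0)$ lies in $\mathfrak k_v$. If $y+(a,b,c)\in\mathfrak r$, pairing with $(b^\perp,0,0)$ gives $\zeta|b|^2=0$. So (B) fails.

In the remaining cases, conjugation by an element of $\exp\mathfrak h$ lets us assume $e_0=(1,0,0)\in\Pi$. This preserves $\ell(X)=\ell(Y)=0$.

*Case 2: $e_0\in\Pi\subset\{m=0\}$.* Every $y+(a,b,c)\in\mathfrak k_v$ has $a=0$, and every $(0,b',0)$ lies in $\mathfrak k_v$. Pairing an element of $\mathfrak r$ with $(0,b^\perp,0)$ gives $\zeta|b|^2=0$. Again (B) fails.

*Case 3: $\Pi=\operatorname{span}(e_0,e_1)$, where $e_1=(0,m,\gamma)$ and $m\ne0$.* The elements of $\mathfrak h$ preserving $\Pi$ are spanned by
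$$x_0=(m,0,\gamma),\qquad x_1=(0,m^\perp,0).$$
They satisfy
$$x_0e_0=e_1,\qquad x_0e_1=0,\qquad x_1\Pi=0,\qquad\beta(x_0,x_1)=\zeta|m|^2\ne0.$$
Put $y_0=v^{-1}x_0v$, a nonzero nilpotent element of $\mathfrak{sl}_2$. The stabilizer of $v$ in $\mathfrak{sl}_2\oplus\mathfrak h$ is spanned by $k_0=y_0+x_0$ and $x_1$.

- If $y_0\in\mathfrak b$, then $\mathfrak k_v=\operatorname{span}(k_0,x_1)$ and $\mathfrak r=0$. So (B) fails.
- If $y_0\notin\mathfrak b$, then $\mathfrak k_v=\mathfrak r=\mathbb Rx_1$. So (B) holds exactly when $\nu(x_1)=-m_2\ne0$.

In both subcases, (5.1) gives $\dim\Omega(\ell)=14$. Condition (B) does occur: take $m=(0,1)$, and let $v$ have columns $e_0,e_1$. This proves existence and assertion (1).

*Proof of (2).* If $v$ has columns $(\alpha,m,\gamma)$ and $(\alpha',m',\gamma')$, put $\mu(v)=\alpha m'-\alpha'm\in\mathbb R^2$. Both $\zeta$ and $\mu$ are $G$-invariant polynomial maps on $\mathfrak g^*$, and Case 3 is exactly the case $\mu\ne0$. Hence, if $\Omega$ satisfies (B), every orbit in $\overline\Omega$ has dimension $14$.

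Since all roots are real, coordinates of the second kind parametrize $\Omega$ by polynomials and real exponentials. So $\Omega$ is definable in the structure $\mathbb R_{\exp}$, which is o-minimal [W]. The frontier of a nonempty definable set has smaller dimension than the set [D, Chapter 4, (1.8)]. The invariant set $\partial\Omega$ therefore contains no $14$-dimensional orbit, and must be empty.

*Proof of (3).* Let $\ell$ satisfy (B). Put $f=\ell|_{\mathfrak s}$, and let $\rho$ be the irreducible representation of $S$ attached to $f$. Since $\mathfrak k_v=\mathbb Rx_1$, the stabilizer of $f$ in $\mathfrak g$ lies in $\mathfrak s$. For a flag of ideals passing through $\mathfrak s$, the Vergne polarizations at $\ell$ and at $f$ therefore coincide. Thus $\pi_\ell\simeq\operatorname{Ind}_S^G\rho$.

The functional $f([k_0,\cdot])$ on $\mathfrak s$ vanishes on $\mathfrak u,X,Y,Z$, but not on $x_1$. For a suitable constant $c$, the difference $\nu-cf([k_0,\cdot])$ vanishes on all of these. Since $\mathbb Rx_1$ is the stabilizer of $v$ in $\mathfrak h$, this difference equals $f([u,\cdot])$ for some $u\in\mathfrak u$.

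So $N=ck_0+u\in\tilde{\mathfrak g}$ satisfies $f\circ\operatorname{ad}N=\nu$ on $\mathfrak s$. As $\nu([\tilde{\mathfrak g},\mathfrak s])=0$, we get
$$f\circ\operatorname{Ad}(\exp\tau N)=f+\tau\nu\qquad(\tau\in\mathbb R).$$
Decomposing $\exp\tau N$ in $SL_2(\mathbb R)\ltimes S$ shows that $e^{i\tau\nu}\rho\simeq\rho^g$ for some $g\in SL_2(\mathbb R)$. For $\sigma=\tau\nu+\tau'r$, it follows that
$$\pi_{\ell+\sigma}\simeq\operatorname{Ind}_S^G(e^{i\tau\nu}\rho)\simeq\operatorname{Ind}_S^G\rho^g.$$
Lemma 6 completes the proof. ∎

In particular, $\|\pi_{\ell+\tau\nu}(h_1)\|$ is a positive constant. So the escape property fails for these closed orbits.

### 5.3. The spectrum in $L^1(G)$

We use Poguntke's classification of simple modules [P1], in the form given by Ludwig, Mint Elhacen and Molitor-Braun [LMM].

> **Classification.** Let $G$ be exponential. Every simple $L^1(G)$-module is isomorphic to a submodule of a mixed $L^p$-space $\mathcal B$ over $G/P$, on which $G$ acts isometrically by left translation. Here $P$ is a Pukanszky polarization at some $\ell\in\mathfrak g^*$. The elements of $\mathcal B$ satisfy (2.1) with $\delta_2$ replaced by a positive character $\delta$ of $P$ that is trivial on $P\cap\exp\mathfrak n$. The module is determined up to isomorphism by $\ell$ and a real linear form on $\mathfrak g(\ell)/(\mathfrak g(\ell)\cap\mathfrak n)$. In particular, if $\mathfrak g(\ell)\subset\mathfrak n$, it is isomorphic to a submodule of the unitary representation $\pi_\ell$.

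Such a space $\mathcal B$ embeds continuously in $L^1_{\rm loc}(G)$. We also need a continuation lemma.

**Lemma 9.** *Let $A(z)$ be an entire family of bounded operators on a Hilbert space. Suppose that $A(0)$ is compact and that $A(z)$ is unitarily equivalent to $A(0)$ for all $z\in i\mathbb R$. Then every nonzero eigenvalue of any $A(z)$ is an eigenvalue of $A(0)$.*

*Proof.* By the identity theorem in the Calkin algebra, every $A(z)$ is compact. Let
$$\Sigma=\{(z,\lambda)\in\mathbb C\times(\mathbb C\setminus\{0\}):\lambda\in\operatorname{spec}A(z)\}.$$
Fix $z_0$, and let $\varepsilon>0$ not be the modulus of an eigenvalue of $A(z_0)$. Using the Riesz projection, the part of $\Sigma$ with $z$ near $z_0$ and $|\lambda|>\varepsilon$ is the zero set of a monic polynomial in $\lambda$ with holomorphic coefficients. So $\Sigma$ is an analytic curve.

Let $\Sigma'$ be the union of its irreducible components other than horizontal lines $\mathbb C\times\{\lambda\}$. It has the same local description. The logarithm of the largest modulus of a root of such a polynomial is subharmonic. Hence
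$$u(z)=\sup\{\log|\lambda|:(z,\lambda)\in\Sigma'\}$$
is subharmonic or identically $-\infty$.

The set $\Sigma'$ meets each horizontal line in a countable set, and $\operatorname{spec}A(0)$ is countable. So $u=-\infty$ at all but countably many points of $i\mathbb R$. This set of points is not polar, and therefore $u\equiv-\infty$. Thus $\Sigma$ consists of horizontal lines. ∎

**End of the proof of Theorem C.** Fix $t>0$, and suppose that $h=h_t$ has a nonreal spectral value $\lambda$ in $L^1(G)$. Since $h=h^*$, we may replace $\lambda$ by $\bar\lambda$ if necessary and assume that $h-\lambda$ has no left inverse in the unitization. Taking the quotient by a maximal left ideal containing $h-\lambda$ gives a simple $L^1(G)$-module in which $\lambda$ is an eigenvalue of $h$. By the classification, there are $\ell,P,\delta$ and $0\ne\xi\in\mathcal B$ with
$$h*\xi=\lambda\xi.$$

*Step 1: $\ell$ satisfies (B).* If $\zeta=0$, the module factors through $G/\exp\mathbb RZ$. If $v=0$, it factors through $G/\exp\mathfrak u$. By Lemmas 1 and 7 and Proposition 8(1), neither quotient has a functional satisfying (B). Their group algebras are symmetric by [P2], which contradicts $\lambda\notin\mathbb R$.

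Thus $\zeta\ne0$ and $v\ne0$. As in the proof of Lemma 7, $v\neq0$ forces $r|_{\mathfrak g(\ell)}=0$. If (B) failed, we would also have $\nu|_{\mathfrak g(\ell)}=0$, so $\mathfrak g(\ell)\subset\mathfrak n$. Then $\lambda$ would be an eigenvalue of the self-adjoint operator $\pi_\ell(h)$, which is impossible.

*Step 2: $\xi$ grows at most exponentially.* For every right-invariant differential operator $D$, we have $D\xi=\lambda^{-1}(Dh)*\xi\in\mathcal B$. The derivatives of order at most $k$ of the translate $x\mapsto\xi(gx)$ therefore have $\mathcal B$-norm $O((1+\|\operatorname{Ad}g\|)^k)$. The Sobolev inequality near $e$ gives $|\xi(g)|\le Ce^{C|g|}$.

Choose $\sigma\in\mathfrak n^\perp$ with $e^\sigma\delta=\delta_2$ on $P$. Then $\eta=e^\sigma\xi$ satisfies (2.1), and
$$\int_Gh(g)e^{\sigma(g)}\eta(g^{-1}x)\,dg=\lambda\eta(x).\tag{5.2}$$
Put $\varphi(x)=\min_{p\in P}|xp|$. This is a function on $G/P$ with $|\varphi(gx)-\varphi(x)|\le|g|$. If $\varphi(x)\le n$, the set $\{p\in P:|xp|\le n+1\}$ contains a left translate of $\{p\in P:|p|\le1\}$. Weil's integration formula and the at most exponential volume growth of $G$ thus give
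$$\int_{\{\varphi\le n\}\subset G/P}|\eta|^2\le C\int_{|x|\le n+1}|\eta(x)|^2\,dx\le C'e^{C'n}.$$
For large $M$, the function $e^{-M\varphi}\eta$ is therefore a nonzero vector in the Hilbert space of $\pi_\ell$.

*Step 3: removing the weight.* Following the method of Combes and Thomas [CT], define on this Hilbert space
$$A(z)f(x)=\int_Gh(g)\,e^{z\sigma(g)}\,e^{zM(\varphi(g^{-1}x)-\varphi(x))}f(g^{-1}x)\,dg.$$
The product of the exponential factors is bounded by $e^{C|z||g|}$, so $A(z)$ is an entire family of bounded operators.

The operator $A(0)=\pi_\ell(h)$ is self-adjoint, and it is compact by Proposition 8(2) and Lemma 4. For real $\tau$,
$$A(i\tau)=e^{-i\tau M\varphi}\,\pi_\ell(e^{i\tau\sigma}h)\,e^{i\tau M\varphi}$$
is unitarily equivalent to $A(0)$, by Proposition 8(3). By (5.2), $e^{-M\varphi}\eta$ is an eigenvector of $A(1)$ with eigenvalue $\lambda$. Lemma 9 now shows that $\lambda$ is real, a contradiction.

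Hence every $h_t$ has real spectrum in $L^1(G)$. By (2.2), $L$ is not of holomorphic $L^p$-type for any $p$. Finally, if $w$ lies in the $L^p$-spectrum of $L$, the spectral inclusion theorem for semigroups puts $e^{-tw}$ in the spectrum of $h_t$ for every $t>0$. So $w$ is real. ∎
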